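\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Li}{\Lambda_\infty}
\newcommand{\Ri}{R_\infty}

\title[The infinity-eigenvalue in length spaces]{Comparison principle and principal eigenvalue\\ for the infinity Laplacian in length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
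We study the equation $\min\{|\nabla u|-\lambda u,\,-\Delta_\infty u\}=0$ in a domain of finite inradius in an arbitrary length space. We prove a comparison principle, and we show that the reciprocal of the inradius is the only possible Dirichlet eigenvalue with a positive eigenfunction. Liu and Mitsuishi left both questions open for bounded domains in proper geodesic spaces. Eigenfunctions exist whenever the inradius is attained, and may fail to exist otherwise. They are determined by their values on a critical set, but not by their values at the incenters: there are smooth Euclidean domains, arbitrarily $C^1$-close to a ball, with a single incenter and a continuum of normalized eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

The subject of this paper is the equation
\begin{equation}\label{eq}
\min\{|\nabla u|-\lambda u,\ -\Delta_\infty u\}=0\quad\text{in }\Omega
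\end{equation}
in a metric space $(\X,d)$. Our standing assumptions are the following.
\begin{itemize}
\item $(\X,d)$ is a length space: $d(x,y)$ is the infimum of the lengths of the curves from $x$ to $y$. It need not be complete or locally compact.
\item $\Omega\subsetneq\X$ is a domain (nonempty, open and connected), possibly unbounded, whose inradius $\Ri$ is finite.
\end{itemize}
Here and below,
\[
\rho(x)=d(x,\X\setminus\Omega),\qquad \Ri=\sup_\Omega\rho,\qquad \Li=\frac1{\Ri},\qquad \M=\{\rho=\Ri\}.
\]
The set $\M$ is the high ridge and its points are the incenters. The Dirichlet condition for a function $u\ge0$ is understood uniformly:
\begin{equation}\label{dir}
\limsup_{\rho\to0}u:=\lim_{t\to0+}\ \sup\{u(x):x\in\Omega,\ \rho(x)<t\}=0 .
\end{equation}
When $\ol\Omega$ is compact, this is the usual condition $u=0$ on $\partial\Omega$.

In $\R^n$, problem \eqref{eq}--\eqref{dir} with $\lambda=\Li$ is the limit of the first eigenvalue problem for the $p$-Laplacian as $p\to\infty$ \cite{JLM,FIN}. Juutinen, Lindqvist and Manfredi \cite{JLM} proved a comparison principle for $\log u$. They deduced that no other $\lambda$ admits a positive solution when $\partial\Omega=\partial\ol\Omega$; see also \cite{JL}. The eigenvalue is simple in balls and stadiums \cite{Yu}. Hynd, Smart and Yu \cite{HSY} found a dumbbell with two incenters in which it is not. Da Silva, Rossi and Salort \cite{DRS} constructed a maximal normalized eigenfunction.

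Liu and Mitsuishi \cite{LM} gave a meaning to \eqref{eq} for a bounded domain in a proper geodesic space, with no reference to a measure. They proved that $\Li$ is the largest $\lambda$ admitting a positive supersolution \cite[Theorem 1.1]{LM}. They also proved that the least supersolution normalized on $\M$ is an eigenfunction \cite[Theorem 1.2]{LM}. They left open whether some $\lambda<\Li$ can have a positive eigenfunction too. They excluded this when $\partial\Omega=\partial\ol\Omega$ and $\Omega$ is approximated from outside by domains with a certain extension property \cite[Theorem 3.10]{LM}. The obstacle they identified was the lack of a comparison principle, whose Euclidean proof uses the Crandall--Ishii lemma.

Each of the two operators in \eqref{eq} is understood separately without compactness. See \cite{PSSW} for $\infty$-harmonic functions in length spaces, and \cite{LW} for Perron's method for eikonal equations in complete length spaces. We develop such a theory for \eqref{eq}, and in doing so answer the questions above.

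\subsection{Main results}

We keep the supersolutions of \cite{LM}. We call $u\ge0$ a subsolution if, in each open set $O$, it obeys comparison from above with the cones of slope at least $\lambda\sup_Ou$; see Section \ref{sec:def}. Theorem \ref{thm:equiv} shows that in proper geodesic spaces this is equivalent to the definition by test functions in \cite{LM}. All our results therefore apply to the solutions considered there. Unless stated otherwise, $\lambda\ge0$ and sub- and supersolutions are nonnegative.

\begin{thm}[Uniqueness of the $\infty$-eigenvalue]\label{thm:value}
\leavevmode
\begin{enumerate}
\item[(i)] Equation \eqref{eq} has a positive supersolution if and only if $\lambda\le\Li$.
\item[(ii)] If $\lambda<\Li$, every bounded subsolution satisfies
\[
\sup_\Omega u\le\frac1{1-\lambda\Ri}\,\limsup_{\rho\to0}u .
\]
The constant is optimal for every $\Omega$.
\item[(iii)] If \eqref{eq}--\eqref{dir} has a positive solution $u$, then $\lambda=\Li$. Moreover, $u$ is bounded and $u\le\Li(\sup_\Omega u)\rho$.
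\end{enumerate}
\end{thm}

A positive solution of \eqref{eq}--\eqref{dir} is called an \emph{eigenfunction}. It is \emph{normalized} if its supremum is $1$.

\begin{thm}[Existence of eigenfunctions]\label{thm:exist}
Let $\lambda=\Li$.
\begin{enumerate}
\item[(i)] For every nonempty $Y\subset\M$, the function
\[
u^Y_\infty=\inf\{v:\ v\text{ is a supersolution and }v\ge1\text{ on }Y\}
\]
is a normalized eigenfunction, equal to $1$ on $Y$.
\item[(ii)] Whether or not $\M$ is empty, an eigenfunction exists if and only if some nonzero bounded subsolution satisfies \eqref{dir}. In that case there is a largest normalized eigenfunction.
\item[(iii)] There are domains of finite inradius with no eigenfunction. One of them is a bounded domain in a complete geodesic space. Another is an unbounded domain in $\R^2$.
\end{enumerate}
\end{thm}

Thus properness and boundedness in \cite[Theorem 1.2]{LM} can be replaced by the single condition $\M\ne\emptyset$, but neither of them can simply be dropped. In the original setting we obtain the following statement, with no hypothesis on the boundary.

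\begin{cor}[Principal eigenvalue]\label{cor:proper}
Let $\Omega\subsetneq\X$ be a bounded domain in a proper geodesic space. Let $\lambda\in\R$, and understand \eqref{eq} in the sense of \cite{LM}. If $\lambda<\Li$, every subsolution $u\in C(\ol\Omega)$, of any sign, with $u\le0$ on $\partial\Omega$ satisfies $u\le0$ in $\Omega$. A positive solution $u\in C(\ol\Omega)$ vanishing on $\partial\Omega$ exists if and only if $\lambda=\Li$.
\end{cor}

We turn to comparison. Boundary values alone do not order solutions, even when $\lambda<\Li$ (Example \ref{ex:tree}). The obstruction lies in the following set, which plays the role of the Aubry set for Hamilton--Jacobi equations \cite{FS}. Let $w\ge0$ be locally Lipschitz and let $\eta\ge0$. The \emph{critical set} $\A_\eta(w)$ consists of the points $x\in\Omega$ such that, for every $t>0$, some curve $\gamma$ in $\Omega$ joins $x$ to $\{w<t\}$ and satisfies
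\[
|\nabla w|\le(1+\eta)\lambda w(x)+t\quad\text{along }\gamma .
\]

\begin{thm}[Comparison principle]\label{thm:comp}
Let $\lambda>0$. Let $u$ be a bounded subsolution and $v$ a positive supersolution with $\limsup_{\rho\to0}(u-v)\le0$. Let $\eta>0$; if $\ol\Omega$ is compact, $\eta=0$ is also allowed. If
\begin{equation}\label{onA}
u\le v\quad\text{on }\A_\eta(u)\cap\A_\eta(v),
\end{equation}
then $u\le v$ in $\Omega$. Condition \eqref{onA} can be omitted if $\inf_\Omega v>0$, or if $v$ is a supersolution for a parameter larger than $\lambda$.
\end{thm}

One consequence is that the Dirichlet problem with positive data is uniquely solvable exactly when $\lambda<\Li$ (Theorem \ref{thm:dirichlet}). Another is that every eigenfunction is the least supersolution lying above it on its critical set, which contains $\M$ (Corollary \ref{cor:rep}).

In the examples of non-uniqueness in \cite{HSY,LM}, the eigenfunctions differ at an incenter. One might therefore hope to replace the critical set by $\M$. This is impossible even in $\R^n$.

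\begin{thm}[Non-uniqueness with a single incenter]\label{thm:nonunique}
Let $n\ge2$. There are $C^\infty$ domains in $\R^n$, arbitrarily $C^1$-close to the unit ball, that have exactly one incenter and a continuum of normalized eigenfunctions. These eigenfunctions are viscosity solutions in the usual sense.
\end{thm}

We do not obtain a purely geometric characterization of the domains in which eigenfunctions exist, or of those in which they are unique up to a factor.

The proofs rest on two tools. The first is a slope estimate on the set where a subsolution exceeds an $\infty$-superharmonic function (Lemma \ref{lem:slope}). It uses the passage to finite differences due to Armstrong and Smart \cite{AS} and the idea of following increasing slopes \cite{CEG,LG}. The second is a conformal change of the metric that turns a maximum into a strict one within the class of $\infty$-superharmonic test functions. It replaces the extension property assumed in \cite{LM}.

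Section \ref{sec:def} contains the definitions and Perron's method. Section \ref{sec:comp} proves the comparison principle. Section \ref{sec:eigen} proves Theorems \ref{thm:value}, \ref{thm:exist} and \ref{thm:nonunique}. The equivalence of the two definitions and Corollary \ref{cor:proper} are proved in Section \ref{sec:proper}.

\section{Definition and properties of solutions}\label{sec:def}

We use three standard facts about open balls in a length space.
\begin{itemize}
\item Balls are path connected, so the components of an open set are open and path connected.
\item $\bigcup_{y\in B_r(x)}B_s(y)=B_{r+s}(x)$.
\item $\inf_{B_r(x)}d(z,\cdot)=d(z,x)-r$ whenever $z\notin B_r(x)$.
\end{itemize}
We write $O\Subset\Omega$ if $O$ is bounded and $\inf_O\rho>0$. The slope and the subslope of a function $w$ are
\[
|\nabla w|(x)=\limsup_{y\to x}\frac{|w(x)-w(y)|}{d(x,y)},\qquad
|\nabla^-w|(x)=\limsup_{y\to x}\frac{(w(x)-w(y))_+}{d(x,y)} .
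\]
The first definition is that of \cite{LM}. It is based on comparison with cones \cite{CEG,JS}.

\begin{defi}[Supersolutions]
A continuous function $v$ on $\Omega$, bounded from below, is \emph{$\infty$-superharmonic} if, for every open $O\Subset\Omega$, $z\in\Omega\setminus O$, $a\in\R$ and $\kappa\ge0$,
\[
v\ge a-\kappa d(z,\cdot)\text{ on }\partial O\quad\Longrightarrow\quad v\ge a-\kappa d(z,\cdot)\text{ in }O .
\]
It is a \emph{supersolution} of \eqref{eq} if, in addition, $v\ge0$ and $|\nabla^-v|\ge\lambda v$ in $\Omega$.
\end{defi}

\begin{defi}[Subsolutions]\label{def:sub}
A continuous function $u\ge0$ on $\Omega$, bounded on every $O\Subset\Omega$, is a \emph{subsolution} of \eqref{eq} if, for every nonempty open $O\Subset\Omega$, $z\in\Omega\setminus O$, $a\in\R$ and $\kappa\ge\lambda\sup_Ou$,
\[
u\le a+\kappa d(z,\cdot)\text{ on }\partial O\quad\Longrightarrow\quad u\le a+\kappa d(z,\cdot)\text{ in }O .
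\]
A \emph{solution} is a function that is both a subsolution and a supersolution.
\end{defi}

Both classes are preserved by multiplication by positive constants and by restriction to subdomains. Adding a positive constant to a subsolution gives a subsolution. For $0<r<\rho(x)$ put
\[
u^r(x)=\sup_{B_r(x)}u,\qquad v_r(x)=\inf_{B_r(x)}v .
\]

\begin{lem}[Estimates in balls]\label{lem:ball}
Let $u$ be a subsolution and let $v$ be $\infty$-superharmonic. For $0<r<\rho(x)$ and $y\in B_r(x)$,
\begin{align}
u(y)-u(x)&\le\max\Big\{\frac{u^r(x)-u(x)}r,\ \lambda u^r(x)\Big\}\,d(x,y),\label{ballu}\\
v(x)-v(y)&\le\frac{v(x)-v_r(x)}r\,d(x,y).\label{ballv}
\end{align}
In particular, $u$ and $v$ are locally Lipschitz. If $v\ge0$, then
\begin{equation}\label{harnack}
v(y)\ge\Big(1-\frac{d(x,y)}{\rho(x)}\Big)v(x)\quad\text{for all }x,y\in\Omega,
\end{equation}
and $v$ is a supersolution if and only if
\begin{equation}\label{drop}
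v_r(x)\le(1-\lambda r)v(x)\quad\text{whenever }0<r<\rho(x).
\end{equation}
\end{lem}

\begin{proof}
For \eqref{ballu} and \eqref{ballv}, use the definitions with $O=B_r(x)\setminus\{x\}$ and $z=x$. If $v\ge0$, letting $r\to\rho(x)$ in \eqref{ballv} gives \eqref{harnack} for $d(x,y)<\rho(x)$; for other $y$ it is trivial. By \eqref{ballv}, $r|\nabla^-v|(x)\le v(x)-v_r(x)$, so supersolutions satisfy \eqref{drop}. The converse follows by letting $r\to0$.
\end{proof}

Inequality \eqref{harnack} is a form of Harnack's inequality; compare \cite{LiM,LM}. It shows that a nonnegative $\infty$-superharmonic function $v$ is either identically zero or positive, and that in the second case
\begin{equation}\label{log}
|\nabla\log v|\le1/\rho .
\end{equation}

\begin{lem}[Minimum principle for cones]\label{lem:cone}
Let $O\subset\X$ be open, $z\notin O$ and $\kappa\ge0$. Suppose that $f:\X\to\R$ is either $\kappa$-Lipschitz or of the form $a+\kappa'd(z',\cdot)$ with $z'\notin O$ and $\kappa'\ge0$. If $f+\kappa d(z,\cdot)\ge0$ on $\partial O$, then the same holds in $O$.
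\end{lem}

\begin{proof}
In the second case we may assume $\kappa'\le\kappa$ by symmetry, so it reduces to the first. Let $x\in O$. A curve from $x$ to $z$ of length less than $d(x,z)+\vep$ meets $\partial O$ at some point $y$. Then
\[
0\le f(y)+\kappa d(z,y)\le f(x)+\kappa d(x,y)+\kappa d(y,z)\le f(x)+\kappa d(z,x)+\kappa\vep.\qedhere
\]
\end{proof}

In particular, constants are $\infty$-superharmonic, and nonnegative constants are subsolutions for every $\lambda\ge0$.

\begin{lem}[Construction of subsolutions]\label{lem:sub}
Let $\psi=(m-Kd(y,\cdot))_+$ with $m\in\R$ and $K\ge0$. Assume that $y\notin\Omega$ or $K\le\lambda m$.
\begin{enumerate}
\item[(i)] The function $\psi$ is a subsolution.
\item[(ii)] Let $u$ be a subsolution, let $D\subset\Omega$ be open, and assume $\psi\le u$ on $\Omega\cap\partial D$. Then the function $\tilde u$ equal to $\max\{u,\psi\}$ in $D$ and to $u$ elsewhere is a subsolution.
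\end{enumerate}
\end{lem}

\begin{proof}
Let $O\Subset\Omega$ be open and let $\phi=a+\kappa d(z,\cdot)$ with $z\in\Omega\setminus O$.

(i) Suppose that $\kappa\ge\lambda\sup_O\psi$ and $\psi\le\phi$ on $\partial O$. If $y\in O$, then $\kappa\ge\lambda m\ge K$. So, whether or not $y\in O$, Lemma \ref{lem:cone} applies both to $\phi$ and to $\phi-m+Kd(y,\cdot)$. It gives $\psi\le\phi$ in $O$.

(ii) The function $\tilde u$ is continuous. Suppose that $\kappa\ge\lambda\sup_O\tilde u$ and $\tilde u\le\phi$ on $\partial O$. Then $u\le\phi$ in $\ol O$. Since
\begin{equation}\label{bdry}
\partial(O\cap D)\subset(\partial O\cap D)\cup(\ol O\cap\partial D),
\end{equation}
we have $\psi\le\phi$ on $\partial(O\cap D)$. By (i), $\psi\le\phi$ in $O\cap D$.
\end{proof}

\begin{lem}[Construction of supersolutions]\label{lem:super}
Let $D\subset\Omega$ be open, $\emptyset\ne Z\subset\X\setminus D$ and $\kappa\ge0$. Let $g:Z\to\R$ be bounded from below. Assume that $\phi=\inf_{z\in Z}\{g(z)+\kappa d(z,\cdot)\}$ is nonnegative in $D$.
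\begin{enumerate}
\item[(i)] If $D=\Omega$ and $\lambda\phi\le\kappa$ in $\Omega$, then $\phi$ is a supersolution.
\item[(ii)] Let $v$ be a supersolution with $v\le\phi$ on $\Omega\cap\partial D$ and $\lambda\min\{v,\phi\}\le\kappa$ in $D$. Then the function $\tilde v$ equal to $\min\{v,\phi\}$ in $D$ and to $v$ elsewhere is a supersolution.
\end{enumerate}
\end{lem}

\begin{proof}
If $B_r(x)\subset D$, then $\inf_{B_r(x)}\phi=\phi(x)-\kappa r$. Hence $|\nabla^-\phi|=\kappa$ in $D$. Let $O\subset D$ be open, and let $\psi=a-\kappa'd(z',\cdot)$ with $z'\notin O$ and $\kappa'\ge0$. Lemma \ref{lem:cone}, applied for each $z\in Z$, shows that $\psi\le\phi$ on $\partial O$ implies $\psi\le\phi$ in $O$. This proves (i).

In (ii), $\tilde v$ is continuous. Let now $O\Subset\Omega$ be open, let $z'\in\Omega\setminus O$, and suppose that $\psi\le\tilde v$ on $\partial O$. Then $\psi\le v$ in $\ol O$. By \eqref{bdry}, $\psi\le\phi$ on $\partial(O\cap D)$, and hence in $O\cap D$. So $\tilde v$ is $\infty$-superharmonic. At a point where $\tilde v=v$, we have $|\nabla^-\tilde v|\ge|\nabla^-v|\ge\lambda\tilde v$, because $\tilde v\le v$ everywhere. Near any other point $\tilde v=\phi$, so $|\nabla^-\tilde v|=\kappa\ge\lambda\tilde v$ there.
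\end{proof}

The next result extends the construction of \cite[Section 3.2]{LM}. As in \cite{LW}, a nonlocal form of the eikonal inequality, here \eqref{drop}, makes it easy to pass to an infimum.

\begin{prop}[Perron's method]\label{prop:perron}
Let $\F$ be a family of subsolutions, all lying below one bounded supersolution. Then
\[
w=\inf\{v:\ v\text{ is a supersolution and }v\ge u\text{ for all }u\in\F\}
\]
is a solution.
\end{prop}

\begin{proof}
Inequality \eqref{harnack} passes to the infimum, so $w$ is continuous. Comparison with cones from below and \eqref{drop} also pass to the infimum. Thus $w$ is a bounded supersolution.

Let $O\Subset\Omega$ be open and let $\phi=a+\kappa d(z,\cdot)$, with $z\in\Omega\setminus O$ and $\kappa\ge\lambda\sup_Ow$. Suppose that $w\le\phi$ on $\partial O$. Then $\phi\ge0$ in $O$ by Lemma \ref{lem:cone}. By Lemma \ref{lem:super}(ii), the function $\tilde w$ equal to $\min\{w,\phi\}$ in $O$ and to $w$ elsewhere is a supersolution. Each $u\in\F$ satisfies $u\le w$, so $u\le\phi$ in $O$ by Definition \ref{def:sub}. Hence $\tilde w$ takes part in the infimum, and $w\le\phi$ in $O$.
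\end{proof}

\section{Comparison principle}\label{sec:comp}

\subsection{A slope estimate}

Let $u,v$ be continuous in $\Omega$. We call a set $G$ \emph{admissible} for $(u,v)$ if it is a union of components of $\{u>v\}$ and, for every $c>0$, $\rho$ is bounded away from zero on
\[
G_c=\{x\in G:\ u(x)-v(x)>c\}.
\]
The first condition says that $G$ is open and relatively closed in $\{u>v\}$. If $\limsup_{\rho\to0}(u-v)\le0$, every union of components is admissible. We also use the following immediate consequence of the definition. If $G$ is admissible for $(u,v)$, and $\tilde u,\tilde v$ are continuous with $\tilde u-\tilde v\le u-v$ in $G$, then $G\cap\{\tilde u>\tilde v\}$ is admissible for $(\tilde u,\tilde v)$.

\begin{lem}[Slope estimate]\label{lem:slope}
Let $u$ be a bounded subsolution, let $v$ be $\infty$-superharmonic, and let $G\ne\emptyset$ be admissible for $(u,v)$. Then
\[
\max\{|\nabla u|,|\nabla v|\}\le L:=\lambda\sup_Gu\quad\text{in }G .
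\]
\end{lem}

\begin{proof}
\emph{Step 1: finite differences.} Fix $c>0$. Take $M>0$ with $u\le M$ and $v\ge-M$ in $\Omega$, and $r>0$ with $\rho>3r$ on $G_c$. Let $x\in G_c$ and $y\in B_r(x)$. Since $v(x)\le M$, inequality \eqref{harnack} for $v+M$ gives $v(y)+M\le4M$. Applying \eqref{ballu} and \eqref{ballv} at $x$ and at $y$, we find a constant $C$, independent of $x$ and $y$, such that
\[
|u(x)-u(y)|+|v(x)-v(y)|\le Cd(x,y).
\]
Let $\vep>0$ satisfy $2\vep<r$ and $2C\vep<c$, and put $U=u^\vep$, $V=v_\vep$. As balls are connected, $B_{2\vep}(x)\subset G$ for $x\in G_c$, and $B_\vep(x)\subset G_c$ for $x\in G_{2c}$. Moreover,
\begin{equation}\label{UV}
u-v\le U-V<u-v+c\quad\text{in }G_c .
\end{equation}
For $x\in G_c$ set
\[
S^+(x)=u^{2\vep}(x)-U(x)=\sup_{B_\vep(x)}U-U(x),\qquad
S^-(x)=V(x)-v_{2\vep}(x)=V(x)-\inf_{B_\vep(x)}V .
\]
With radius $2\vep$, \eqref{ballu} and \eqref{ballv} give, at $x$,
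\[
U-u\le\max\{\tfrac12(U-u+S^+),\ \vep L\},\qquad v-V\le\tfrac12(v-V+S^-).
\]
Consequently, for $x\in G_c$ and $y\in B_\vep(x)$,
\begin{align}
U(x)-U(y)&\le U(x)-u(x)\le\max\{S^+(x),\vep L\},\label{fdU}\\
V(y)-V(x)&\le v(x)-V(x)\le S^-(x).\label{fdV}
\end{align}

We claim that
\begin{equation}\label{claim}
\max\{S^+,S^-\}\le\vep L\quad\text{in }G_{4c}.
\end{equation}
Granting this, \eqref{fdU} and \eqref{fdV} give $u(y)-u(x)\le\vep L$ and $v(x)-v(y)\le\vep L$ for $x,y\in G_{4c}$ with $d(x,y)<\vep$. Letting $\vep$ decrease to $d(x,y)$, we see that $u$ and $v$ are locally $L$-Lipschitz in the open set $G_{4c}$. Since $c$ is arbitrary, the lemma follows.

\emph{Step 2: proof of \eqref{claim}.} Suppose that \eqref{claim} fails at $x_0\in G_{4c}$. For $\delta>0$ let $h(t)=t-\delta(t+M)^2$, and define in $G_c$
\[
\Phi=U-h(V),\qquad \sigma=\max\{S^+,\ h'(V)S^-\}.
\]
Choose $\delta$ so small that $4\delta M^2<c$, that $\frac12\le h'\le1$ on $[-M,5M]$, and that $\sigma(x_0)>\vep L$. Note that $|V|\le M$ and $\sigma\le2M$ in $G_c$. Fix $\sigma_0\in(\vep L,\sigma(x_0))$ and let
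\[
E=\{x\in G_c:\ \Phi(x)>4c,\ \sigma(x)>\sigma_0\}.
\]
By \eqref{UV}, $x_0\in E\subset G_{2c}$. We show that for every $x\in E$ there is $y\in B_\vep(x)$ with
\begin{equation}\label{gain}
\sigma(y)>\sigma_0,\qquad \Phi(y)\ge\Phi(x)+\delta\sigma_0^2 .
\end{equation}
Such a point $y$ lies in $E$. Iterating \eqref{gain} then contradicts the boundedness of $\Phi$.

Suppose first that $\sigma(x)=S^+(x)$. Choose $y\in B_\vep(x)$ with $U(y)-U(x)$ close to $\sigma(x)$, and in particular larger than $\sigma_0$. By \eqref{fdU} with $x$ and $y$ exchanged, $S^+(y)>\sigma_0$. Put $t=\sigma(x)/h'(V(x))$, so that $\max\{S^-(x),\sigma(x)\}\le t\le4M$. By \eqref{fdV},
\[
h(V(y))\le h(V(x)+t)=h(V(x))+\sigma(x)-\delta t^2 .
\]
Hence $\Phi(y)-\Phi(x)\ge U(y)-U(x)-\sigma(x)+\delta\sigma(x)^2$. This exceeds $\delta\sigma_0^2$ if $U(y)-U(x)$ is close enough to $\sigma(x)$.

Suppose next that $\sigma(x)=h'(V(x))S^-(x)$. Choose $y\in B_\vep(x)$ with $t=V(x)-V(y)$ close to $S^-(x)$, and in particular with $h'(V(x))t>\sigma_0$. By \eqref{fdV} with $x$ and $y$ exchanged, $S^-(y)\ge t$. Since $h'$ is decreasing, $\sigma(y)\ge h'(V(x))t>\sigma_0$. By \eqref{fdU}, $U(y)\ge U(x)-\sigma(x)$, and therefore
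\[
\Phi(y)-\Phi(x)\ge-\sigma(x)+h'(V(x))t+\delta t^2 .
\]
As $t\to S^-(x)$, the right side tends to $\delta S^-(x)^2\ge\delta\sigma(x)^2>\delta\sigma_0^2$. This proves \eqref{gain}.
\end{proof}

\begin{lem}[Vanishing on admissible sets]\label{lem:zero}
In Lemma \ref{lem:slope}, assume in addition that $\lambda>0$ and that $v$ is a positive supersolution. Then $\inf_Gu=0$.
\end{lem}

\begin{proof}
Suppose that $u\ge m>0$ in $G$. The set $G\cap\{v<m\}$ is admissible for $(m,v)$, and the constant $m$ is a subsolution with parameter $0$. By Lemma \ref{lem:slope}, $|\nabla v|=0$ in this set. Since $|\nabla^-v|\ge\lambda v>0$, the set is empty. So $v\ge m$ in $G$.

Let $\tilde v=v+\delta(v-m)$, with $\delta>0$ so small that $G'=G\cap\{u>\tilde v\}$ is not empty. The function $\tilde v$ is $\infty$-superharmonic, $\tilde v\ge v$ in $G$, and
\[
|\nabla\tilde v|\ge\lambda(1+\delta)v=\lambda(\tilde v+\delta m).
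\]
Let $x\in G'$ and $1\le k<u(x)/\tilde v(x)$. The set $G\cap\{u>k\tilde v\}$ is admissible for $(u,k\tilde v)$, contains $x$, and lies in $G'$. Lemma \ref{lem:slope} gives $k(\tilde v(x)+\delta m)\le\sup_{G'}u$. Letting $k\to u(x)/\tilde v(x)$, we obtain $u(x)+\delta m\le\sup_{G'}u$ for every $x\in G'$. This is absurd.
\end{proof}

\subsection{Comparison and the Dirichlet problem}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Suppose that $\{u>v\}\ne\emptyset$. We find a point of this set in $\A_\eta(u)\cap\A_\eta(v)$, contrary to \eqref{onA}. Put $M(k)=\sup_{\{u>kv\}}u$, which is nonincreasing in $k$.

Let $x$ satisfy $q:=u(x)/v(x)>1$, and let $1\le k<q$. The component of $\{u>kv\}$ containing $x$ is path connected and admissible for $(u,kv)$. By Lemmas \ref{lem:slope} and \ref{lem:zero}, there are curves from $x$ to points where $u$ and $v$ are arbitrarily small, along which
\[
|\nabla u|\le\lambda M(k),\qquad |\nabla v|\le\lambda M(k)/k .
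\]
Therefore $x\in\A_\eta(u)\cap\A_\eta(v)$ as soon as
\begin{equation}\label{Mk}
\lim_{k\to q-}M(k)\le(1+\eta)u(x).
\end{equation}
If $\eta>0$, this holds for any $x\in\{u>v\}$ with $u(x)$ close enough to $M(1)$.

Let now $\eta=0$ and let $\ol\Omega$ be compact. For $k>1$ and $t>0$, the set $\{u\ge kv,\ u\ge t\}$ is compact, because $u-v\ge(1-1/k)t$ there. Fix $k_0>1$ with $\{u\ge k_0v\}\ne\emptyset$, and let $x$ maximize $u$ on this set. Then $q\ge k_0$. By compactness, the limit in \eqref{Mk} is at most $\max_{\{u\ge qv\}}u=u(x)$, as required.

Finally, $\A_\eta(v)$ is empty if $\inf_\Omega v>0$. It is also empty if $|\nabla^-v|\ge\lambda'v$ with $\lambda'>(1+\eta)\lambda$. This proves the last assertion.
\end{proof}

We record that a supersolution $v$ with $\limsup_{\rho\to0}v<\infty$ is bounded. Indeed, suppose that $v\le C$ on $\{\rho\le t\}$, and let $\rho(x)>t$. There is $y\in B_{\rho(x)-t/2}(x)$ with $\rho(y)\le t$, so \eqref{harnack} gives
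\begin{equation}\label{bounded}
v(x)\le2C\Ri/t .
\end{equation}

\begin{thm}[Dirichlet problem]\label{thm:dirichlet}
Let $\lambda>0$, and let $g$ be bounded and uniformly continuous on $\partial\Omega$ with $\inf g>0$. Then \eqref{eq} has a positive solution $u$ such that
\[
\sup\{|u(x)-g(y)|:\ x\in\Omega,\ y\in\partial\Omega,\ d(x,y)<t\}\to0\quad\text{as }t\to0
\]
if and only if $\lambda<\Li$. This solution is unique.
\end{thm}

\begin{proof}
Recall that $\rho=d(\cdot,\partial\Omega)$ in $\Omega$. Any such $u$ is bounded by \eqref{bounded}. Lemma \ref{lem:slope}, applied to the pair $(\inf g,u)$ with parameter $0$, shows that $|\nabla u|=0$ in $\{u<\inf g\}$. Hence $u\ge\inf g$, and uniqueness follows from Theorem \ref{thm:comp}. Moreover, \eqref{drop} gives $1-\lambda\Ri\ge\inf g/\sup u>0$.

Conversely, let $\lambda<\Li$. For $\vep\in(0,1]$ choose $K_\vep\ge\lambda(1+\sup g)/(1-\lambda\Ri)$ such that $|g(y)-g(z)|\le\vep+K_\vep d(y,z)$ on $\partial\Omega$. By Lemmas \ref{lem:sub}(i) and \ref{lem:super}(i), the functions
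\[
\psi_{y,\vep}=(g(y)-\vep-K_\vep d(y,\cdot))_+\quad(y\in\partial\Omega),\qquad
\phi_\vep=\inf_{z\in\partial\Omega}\{g(z)+\vep+K_\vep d(z,\cdot)\}
\]
are subsolutions and bounded supersolutions, respectively. Using the estimate on $g$ with the smaller of $K_\vep$ and $K_{\vep'}$, we get $\psi_{y,\vep}\le\phi_{\vep'}$ for all $y,\vep,\vep'$. Proposition \ref{prop:perron} gives a solution $u$ between the two families. It satisfies $|u(x)-g(y)|\le\vep+K_\vep d(x,y)$ for every $\vep$. It is positive because it is not identically zero.
\end{proof}

\begin{example}[Boundary data with zeros]\label{ex:tree}
Let $\X$ be the interval $[-1,1]$ with an edge of length $\frac14$ attached at the point $\frac12$. Let $q$ be the free end of this edge and let $\Omega=\X\setminus\{-1,1,q\}$. Then $\Ri=\frac78$, and we take $\lambda=1<\Li$.

Fix $m\in[3,4]$. By Lemma \ref{lem:super}, the function equal to $m\,d(\cdot,\{-1,1\})$ on the interval and to $1+(2m-4)d(q,\cdot)$ on the attached edge is a supersolution. It lies above the subsolutions $m(1-d(0,\cdot))_+$ and $(1-4d(q,\cdot))_+$. Proposition \ref{prop:perron} gives a solution with boundary values $0,0,1$ at $-1,1,q$ and with value $m$ at $0$. Thus neither \eqref{onA} nor the condition $\inf g>0$ can be dropped.
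\end{example}

\section{Eigenvalue and eigenfunctions}\label{sec:eigen}

\subsection{The eigenvalue}

\begin{proof}[Proof of Theorem \ref{thm:value}]
(i) If $\lambda\le\Li$, then $\rho$ is a positive supersolution by Lemma \ref{lem:super}(i). Conversely, if a positive supersolution exists, \eqref{drop} gives $\lambda r\le1$ for all $r<\Ri$.

(ii) Let $u$ be a bounded subsolution for any $\lambda\ge0$. Put $M=\sup u$ and $b=\limsup_{\rho\to0}u$. Lemma \ref{lem:slope} with $v\equiv b$ shows that $|\nabla u|\le\lambda M$ in $\{u>b\}$. Given $x\in\Omega$ and $\vep>0$, take a curve from $x$ to $\X\setminus\Omega$ of length less than $\rho(x)+\vep$. It meets $\{u\le b+\vep\}$ before leaving $\Omega$. Integrating the slope bound up to the first such point and letting $\vep\to0$, we obtain
\begin{equation}\label{lip}
u\le b+\lambda M\rho\quad\text{in }\Omega .
\end{equation}
Thus $M\le b+\lambda\Ri M$, which is the stated estimate. For $y\in\Omega$, the subsolution $(1-\lambda d(y,\cdot))_+$ has $M=1$ and $b\le1-\lambda\rho(y)$. Letting $\rho(y)\to\Ri$ shows that the constant is optimal.

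(iii) The solution is bounded by \eqref{bounded}. Parts (i) and (ii) give $\lambda=\Li$, and the estimate is \eqref{lip} with $b=0$.
\end{proof}

\subsection{Existence and representation of eigenfunctions}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(i) Let $\F$ consist of the subsolutions $(1-\Li d(y,\cdot))_+$ with $y\in Y$. By \eqref{harnack}, a supersolution lies above all of them if and only if it is at least $1$ on $Y$. The function $\Li\rho$ is such a supersolution. By Proposition \ref{prop:perron}, $u_\infty^Y$ is a solution with $u^Y_\infty\le\Li\rho\le1$ and $u^Y_\infty=1$ on $Y$. Hence it is positive and satisfies \eqref{dir}.

(ii) The condition is necessary because eigenfunctions are bounded. Conversely, let $\F$ consist of all subsolutions $u\le1$ that satisfy \eqref{dir}, and suppose that $\F\ne\{0\}$. By \eqref{lip}, all of them lie below $\Li\rho$. Proposition \ref{prop:perron} gives a nonzero solution $w\le\Li\rho$ lying above every member of $\F$. It is the largest normalized eigenfunction.

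(iii) Let $\vep_j=1/(j+3)$ for $j\ge1$.

For the first example, join a point $o$ to points $y_j$ by edges of length $\frac14$. At each $y_j$ attach two more edges, of lengths $\vep_j$ and $2-5\vep_j$. The resulting tree $\X$ is bounded, complete and geodesic. Let $\Omega$ be the complement of its leaves, and let $D_j$ be the open edge of length $2-5\vep_j$.

For the second example, let $D_j=(2j,2j+2)\times(-1+2\vep_j,1-2\vep_j)\subset\R^2$. Let $\Omega$ be the union of these rectangles and of the segments $\{2j\}\times(-\vep_j,\vep_j)$, $j\ge2$.

In both cases,
\[
\max_{D_j}\rho=1-2\vep_j,\qquad \rho\le\vep_j\text{ on }\partial D_j,\qquad \rho\le\tfrac12\text{ outside }\textstyle\bigcup_jD_j .
\]
So $\Ri=1$. A normalized eigenfunction $u$ would satisfy $u\le\rho$ by Theorem \ref{thm:value}(iii). The domain $D_j$ has inradius at most $1-2\vep_j$, so Theorem \ref{thm:value}(ii) in $D_j$ gives $u\le\vep_j/(2\vep_j)=\frac12$ there. Hence $\sup_\Omega u\le\frac12$, a contradiction.
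\end{proof}

\begin{cor}[Representation of eigenfunctions]\label{cor:rep}
Let $u$ be an eigenfunction, and let $\eta$ be as in Theorem \ref{thm:comp}. Then $\M\subset\A_0(u)\subset\A_\eta(u)$ and
\[
u=\inf\{v:\ v\text{ is a positive supersolution and }v\ge u\text{ on }\A_\eta(u)\}.
\]
Two eigenfunctions $u,\tilde u$ that agree on $\A_\eta(u)\cap\A_\eta(\tilde u)$ are equal.
\end{cor}

\begin{proof}
Let $y\in\M$ and $k>1$. The subsolution $\psi=ku(y)(1-\Li d(y,\cdot))_+$ satisfies \eqref{dir}. By Lemmas \ref{lem:slope} and \ref{lem:zero}, in the component of $\{\psi>u\}$ containing $y$ we have $|\nabla u|\le k\Li u(y)$ and $\inf u=0$. Letting $k\to1$ gives $y\in\A_0(u)$. The other assertions follow from Theorem \ref{thm:comp}.
\end{proof}

\subsection{Non-uniqueness with a single incenter}

We start from two overlapping unit balls and make a small dent in one of them. The cone over the dented ball then violates the boundary condition. However, the eigenfunction generated by the other ball is steep enough near the dent that the cone can be cut off there.

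Write $x=(x_1,x')\in\R\times\R^{n-1}$. For $0<\tau<\frac12$ let
\begin{gather*}
b=\sqrt{1-\tau^2},\qquad c_\pm=(\pm\tau,0),\qquad B_\pm=B_1(c_\pm),\\
\Omega_0=B_-\cup B_+=\{|x|^2-2\tau|x_1|<b^2\},\qquad S=\{x_1=0,\ |x'|=b\}\subset\partial\Omega_0 .
\end{gather*}

\begin{prop}[A family of eigenfunctions]\label{prop:family}
For every $\mu\in(b,1)$ there is $\vep>0$ with the following property. Let $\Omega$ be a domain with
\[
B_-\subset\Omega\subset\Omega_0,\qquad \Omega_0\setminus\Omega\subset\{d(\cdot,S)\le\vep\}.
\]
Then for each $m\in[b,\mu]$ there is a normalized eigenfunction $u$ of $\Omega$ with $u(c_-)=1$ and $u(c_+)=m$.
\end{prop}

\begin{proof}
Since $B_-\subset\Omega\subset\{|x'|<1\}$, we have $\Li=1$. With $\rho_0=d(\cdot,\R^n\setminus\Omega_0)$,
\begin{equation}\label{rho0}
\rho\ge\min\{\rho_0,\ d(\cdot,S)-\vep\}\ge\rho_0-\vep .
\end{equation}
Let $w$ be the eigenfunction $u^Y_\infty$ of $\Omega$ with $Y=\{c_-\}$. Every smallness condition on $\vep$ below depends only on $n$, $\tau$ and $\mu$.

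\emph{Step 1: a lower bound for $w$ near $S$.} Let $p\in S$. For $c=(\xi,0)$ with $|\xi|\le\tau$, the ball $B_{|c-p|}(c)=\{|x|^2-2\xi x_1<b^2\}$ lies in $\Omega_0$. Hence $\rho_0(x)=|x-p|$ on the triangle with vertices $p,c_-,c_+$. This triangle has height $b$ from $p$. Let $\alpha$ be its angle at $p$.

For $0<t<b$, go straight from $c_-$ towards $p$ until $|x-p|=b$. Then follow a logarithmic spiral about $p$, inside the triangle, to $p+t(c_+-p)$. Along this curve,
\[
\int\frac{ds}{\rho_0}=\log\frac1b+\sqrt{\Big(\log\frac bt\Big)^2+\alpha^2}=\log\frac1t+o(1)\quad\text{as }t\to0 .
\]
Fix $t$, independently of $p$, so that the integral is less than $\log\frac1{\mu t}$. For $s>0$ and $q\in\partial B_+$ put
\[
\Sigma=\{q\in\partial B_+:\ d(q,S)\le s\},\qquad y_q=q+t(c_+-q).
\]
For $q\in\Sigma$, take $p\in S$ nearest to $q$ and extend the curve by the segment from $y_p$ to $y_q$. Fix $s$ so small that the extended curves stay in a compact subset of $\Omega_0$ and their integrals have supremum less than $\log\frac1{\mu t}$. These curves have bounded length. By \eqref{rho0}, for small $\vep$ they lie in $\Omega$ and satisfy $\int ds/\rho\le\log\frac1{\mu t}$. Since $w(c_-)=1$, \eqref{log} yields
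\begin{equation}\label{top}
w(y_q)\ge\mu t\quad\text{for all }q\in\Sigma .
\end{equation}

\emph{Step 2: a subsolution.} Let $\psi(x)=(1-|x-c_+|)_+$ and
\[
D=B_+\setminus\{q+r(c_+-q):\ q\in\Sigma,\ 0\le r\le t\}.
\]
The set $D$ is open, contains $c_+$, and has positive distance from $S$. Take $\vep\le(1-\mu)\,d(D,S)$. Since $\psi\le\rho_0\le d(\cdot,S)$, \eqref{rho0} gives
\begin{equation}\label{inD}
\mu\psi\le\rho\quad\text{in }D .
\end{equation}
In particular, $D\subset\Omega$.

We claim that $\mu\psi\le w$ on $\Omega\cap\partial D$. A point $x\in\partial D$ with $\psi(x)>0$ has the form $q+r(c_+-q)$, where $q\in\Sigma$, $r=\psi(x)\le t$, and either $r=t$ or $d(q,S)=s$. If $r=t$, the claim is \eqref{top}. The closed balls $\ol{B_t(y_q)}$ with $d(q,S)=s$ have a compact union contained in $\ol{B_+}\setminus S$. So, for small $\vep$, all these $q$ satisfy $\rho(y_q)\ge t$. Then \eqref{harnack} and \eqref{top} give $w(x)\ge\frac rt\,w(y_q)\ge\mu\psi(x)$, which proves the claim.

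By Lemma \ref{lem:sub}(ii), the function $\underline u$ equal to $\max\{w,m\psi\}$ in $D$ and to $w$ elsewhere is a subsolution.

\emph{Step 3: a supersolution.} Let $\phi(x)=m(1-|x'|)$. In $\Omega$, this is $m$ times the distance to $\{|x'|=1\}$. We have $0\le\phi\le m$ in $\Omega$, and $\rho\le b-|x'|\le\phi$ on $\Omega\cap\{x_1=0\}$. By Lemma \ref{lem:super}(ii), the function $\ol v$ equal to $\min\{\rho,\phi\}$ for $x_1>0$ and to $\rho$ elsewhere is a supersolution.

Since $\ol v(c_-)=1$, the definition of $w$ gives $w\le\ol v$. Also $m\psi\le\min\{\rho,\phi\}\le\ol v$ in $D$, by \eqref{inD}. Thus $\underline u\le\ol v$, and Proposition \ref{prop:perron} gives a solution $u$ with $\underline u\le u\le\ol v\le\rho$. Both $\underline u$ and $\ol v$ equal $1$ at $c_-$ and $m$ at $c_+$. So $u$ is the required eigenfunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
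In polar coordinates $x=r\theta$, $|\theta|=1$, the balls $B_\pm$ are given by $r<F_\pm(\theta_1)$, where $F_\pm(\xi)=\sqrt{b^2+\tau^2\xi^2}\pm\tau\xi$. Fix a smooth function $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[1,\infty)$. For $0<\delta<1$ set
\[
F(\xi)=F_-(\xi)+2\tau\xi\,\zeta(\xi/\delta),\qquad \Omega=\{r\theta:\ 0\le r<F(\theta_1)\}.
\]
This domain is smooth, and $\|F-1\|_{C^1([-1,1])}\le C\tau$ with $C$ independent of $\tau$ and $\delta$. We have $F=F_-$ for $\xi\le\delta/2$, $F=F_+$ for $\xi\ge\delta$, and $F_-\le F\le F_+$ in between. Hence Proposition \ref{prop:family} applies when $\delta$ is small, and gives a continuum of normalized eigenfunctions.

A unit ball contained in $\Omega_0$ has center $(\xi,0)$ for some $\xi$, and contains the disc $\{x_1=\xi,\ |x'|<1\}$. This forces $\xi^2+1-2\tau|\xi|\le b^2$, that is, $|\xi|=\tau$. Since $F<F_+$ on $(0,\delta/2]$, the ball $B_+$ is not contained in $\Omega$. Therefore $\M=\{c_-\}$.

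By Theorem \ref{thm:equiv} below, the eigenfunctions are solutions in the sense of \cite{LM}. In a bounded Euclidean domain, positive solutions in that sense are viscosity solutions \cite[Theorem 4.3]{LM}.
\end{proof}

\section{Consistency with the proper case}\label{sec:proper}

In this section $(\X,d)$ is proper and geodesic. Then $O\Subset\Omega$ means that $\ol O$ is a compact subset of $\Omega$. Continuity of $\infty$-superharmonic functions is not assumed in \cite{LM}, but it is automatic \cite[Lemma 2.4]{LM}. So our supersolutions are exactly the nonnegative supersolutions of that paper.

We refer to the subsolutions of \cite[Definition 2.9]{LM} as \emph{test subsolutions}. For $\lambda\in\R$, these are the locally Lipschitz functions $u$, of any sign, such that
\begin{equation}\label{test}
\lim_{r\to0+}\inf_{B_r(x_0)}|\nabla^-v|\le\lambda u(x_0)
\end{equation}
whenever $v$ is $\infty$-superharmonic in a ball around $x_0\in\Omega$ and $u-v$ has a strict local maximum at $x_0$.

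\begin{thm}[Equivalence of subsolutions]\label{thm:equiv}
Let $(\X,d)$ be a proper geodesic space.
\begin{enumerate}
\item[(i)] Every subsolution is a test subsolution.
\item[(ii)] If $u$ is a test subsolution with parameter $\lambda\in\R$, then $u_+$ is a subsolution with parameter $\lambda_+$.
\end{enumerate}
In particular, the two notions coincide for $u\ge0$ and $\lambda\ge0$.
\end{thm}

\begin{proof}
(i) Let $v$ and $x_0$ be as above. After adding a constant to $v$, we have $v(x_0)=u(x_0)$ and $v>u$ in $\ol B\setminus\{x_0\}$ for a small ball $B$ centered at $x_0$. By compactness, the sets $G=B\cap\{u+\delta>v\}$ shrink to $x_0$ as $\delta\to0+$. For small $\delta$ they are therefore admissible for $(u+\delta,v)$ in the domain $B$. Lemma \ref{lem:slope} gives $|\nabla v|(x_0)\le\lambda\sup_G(u+\delta)$. In the limit, $|\nabla v|(x_0)\le\lambda u(x_0)$, which implies \eqref{test}.

(ii) Let $O\Subset\Omega$ be open, $z\in\Omega\setminus O$, $d_z=d(z,\cdot)$ and $L=\lambda_+\sup_Ou_+$. Suppose that $\phi=a+\kappa d_z$, with $\kappa\ge L$, lies above $u_+$ on $\partial O$ but not in $O$. Increasing $\kappa$ slightly, we may assume $\kappa>L$. By Lemma \ref{lem:cone}, $\phi\ge0$ in $O$. Hence $\max_{\ol O}(u-\phi)>0$.

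\emph{Step 1: a concave perturbation.} Let $T=\max_{\ol O}d_z$ and $h(t)=a+\kappa t-2\delta t^2$. Take $\delta>0$ so small that $h'>L$ on $[0,T]$ and $2\delta T^2<\max_{\ol O}(u-\phi)$. Let $x_0$ maximize $u-h(d_z)$ on $\ol O$. Then $u(x_0)>\phi(x_0)$, so $x_0\in O$ and $u(x_0)>0$. Put
\[
t_0=d_z(x_0)>0,\qquad H(t)=h(t)+\delta(t-t_0)^2 .
\]
Then $H''=-2\delta$, and $L<H'<\kappa$ on an open interval $I$ containing $t_0$.

\emph{Step 2: a strict maximum.} Let $\Gamma$ be the image of a geodesic from $x_0$ to $z$, and let $\theta=\delta/\kappa$. Define
\[
f=1+\theta\,d(\cdot,\Gamma),\qquad \ell(x)=\inf_\gamma\int_\gamma f\,ds,
\]
where $\gamma$ runs over the rectifiable curves from $x$ to $z$, parametrized by arc length. Integrating along a geodesic gives $|\ell(x)-\ell(y)|\le(f(x)+\theta d(x,y))\,d(x,y)$. So $\ell$ is continuous and $|\nabla\ell|\le f$. Each $\gamma$ has length at least $d_z(x)\ge d(x,\Gamma)$, and $d(\gamma(s),\Gamma)\ge d(x,\Gamma)-s$. Hence
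\begin{equation}\label{ell}
\ell\ge d_z+\frac\theta2\,d(\cdot,\Gamma)^2,\qquad \ell=d_z\text{ on }\Gamma .
\end{equation}
Take a ball $B\subset O$ centered at $x_0$ in which $d_z$ and $\ell$ take values in $I$, and let $v=H(\ell)$. In $B$,
\[
v\ge H(d_z)\ge h(d_z).
\]
By \eqref{ell}, both inequalities are equalities exactly at the points of $\Gamma$ where $d_z=t_0$. The only such point is $x_0$. So $u-v$ has a strict local maximum at $x_0$.

\emph{Step 3: $v$ is a test function.} Fix $x\in B$ and put $p(x)=H'(\ell(x))f(x)$, so that $|\nabla v|(x)\le p(x)$. For small $s>0$, let $y_s$ minimize $\ell$ on $\ol{B_s(x)}$. Every curve $\gamma$ from $x$ to $z$ satisfies
\[
\int_\gamma f\ge\beta+\ell(\gamma(s)),\qquad\text{where }\beta=f(x)s-\frac\theta2s^2 .
\]
Thus $\ell(y_s)\le\ell(x)-\beta$. Since $\theta H'<\delta$ on $I$,
\[
v(y_s)\le v(x)-H'(\ell(x))\beta-\delta\beta^2\le v(x)-p(x)s+\delta\Big(\frac{s^2}2-\beta^2\Big).
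\]
As $\beta/s\to f(x)\ge1$, we conclude that
\begin{equation}\label{descent}
v(y_s)<v(x)-p(x)s\quad\text{for all small }s>0 .
\end{equation}
In particular, $|\nabla^-v|=p$ in $B$.

Let $z'\ne x$ and $\kappa'\ge0$, and suppose that $v+\kappa'd(z',\cdot)$ has a local minimum at $x$. Moving along a geodesic from $x$ to $z'$ shows that $\kappa'\le|\nabla v|(x)\le p(x)$. By \eqref{descent}, the function $v+\kappa'd(z',\cdot)$ is then strictly smaller at $y_s$ than at $x$, which is impossible. So, for every open $O'\Subset B$ with $z'\notin O'$, its minimum on the compact set $\ol{O'}$ is attained on $\partial O'$. This means that $v$ is $\infty$-superharmonic in $B$.

Since $p$ is continuous and $f(x_0)=1$, \eqref{test} now gives $H'(t_0)\le\lambda u(x_0)\le L$. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proper}]
Let $u$ be as in the first assertion. By Theorem \ref{thm:equiv}, $u_+$ is a subsolution with parameter $\lambda_+<\Li$. It is bounded and satisfies \eqref{dir}, so it vanishes by Theorem \ref{thm:value}(ii). In particular, there is no positive solution vanishing on $\partial\Omega$ for $\lambda<\Li$. There is none for $\lambda>\Li$ by Theorem \ref{thm:value}(i). For $\lambda=\Li$, one exists by Theorems \ref{thm:exist}(i) and \ref{thm:equiv}, because $\M\ne\emptyset$ by compactness.
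\end{proof}

\end{document}
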